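\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\ZZ}{\mathbf Z}
\DeclareMathOperator{\wt}{wt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Shorter Explicit Universal Traversal Sequences for Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{Keywords}: universal traversal sequence, reflecting sequence, substitution, logarithmic space.}

\begin{document}

\begin{abstract}
A universal traversal sequence for $n$-cycles is a list of edge labels that leads a walker through every vertex of an $n$-cycle, however the edges at each vertex are labeled. Random sequences of length $O(n^3)$ have this property, while the best explicit bound, due to Kouck\'y in 2001, is $O(n^{4.03})$. We construct such sequences in logarithmic space with length $O(n^{3.416})$ by iterating two substitutions on a two-letter alphabet.
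\end{abstract}

\maketitle

\section{Introduction}

A \emph{labeled $n$-cycle} is a cycle on $n \geq 3$ vertices in which each vertex gives the labels $0$ and $1$ to its two incident edges. The labels that an edge receives from its two ends are unrelated. A binary sequence and a starting vertex determine a walk, each symbol naming the edge by which to leave the current vertex. The sequence is a \emph{universal traversal sequence for $n$-cycles} if this walk visits all $n$ vertices, for every labeling and every starting vertex. Universal traversal sequences were proposed by Cook as an approach to graph connectivity in small space, and Aleliunas, Karp, Lipton, Lov\'asz, and Rackoff~\cite{AKLLR} proved by a probabilistic argument that they exist with polynomial length for all connected regular graphs.

For cycles, the probabilistic argument gives length $O(n^3)$ (see Aleliunas~\cite{Al}). Dai and Flannery~\cite{DF}, building on work of Tompa~\cite{To} and Buss and Tompa~\cite{BT}, proved the lower bound $\Omega(n^{1.43})$.

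Constructing short sequences has been harder. Bridgland~\cite{Br} and Bar-Noy, Borodin, Karchmer, Linial, and Werman~\cite{BBKLW} gave explicit sequences for cycles of length $n^{O(\log n)}$. Istrail~\cite{Is} found the first construction of polynomial length, namely $O(n^{4.76})$, and Kouck\'y~\cite{Ko} reduced this to $O(n^{4.03})$. To our knowledge, that bound has not been improved since. (Reingold's traversal sequences~\cite{Re} apply to general regular graphs, but they require a consistent labeling. For cycles, inconsistent labelings are the whole difficulty.)

The main result of this paper brings the exponent well below $4$.

\begin{theorem} \label{main}
Let $\gamma = \log_3\bigl(21+6\sqrt{13}\bigr) < 3.416$. There is a deterministic algorithm that, given $n \geq 3$, uses $O(\log n)$ space and outputs a universal traversal sequence for $n$-cycles of length $O(n^\gamma)$.
\end{theorem}

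The sequence is written in the letters $a$ (``repeat the previous symbol'') and $b$ (``change it''). It is built from the substitutions
\begin{equation} \label{theta}
\theta_j(a) = a^j b, \qquad \theta_j(b) = aaa \qquad (j = 2,3),
\end{equation}
composed periodically in the order $\theta_3, \theta_3, \theta_2$.

The general method is that of Istrail and Kouck\'y. One encodes the labeling as a two-coloring of the edges, and uses a substitution to simulate a walk on a contracted coloring. The contraction for $\theta_2$ is closely related to the pair contractions in~\cite{Ko}. Our improvement comes from combining it with the contraction for $\theta_3$, and from a system of weights showing that three contractions shrink every coloring by a factor of $3$. The three substitutions together multiply length by about $21+6\sqrt{13} \approx 42.63$.

Theorem~\ref{main} does not reach the probabilistic bound $O(n^3)$. We also show that $\gamma$ is the true exponent of our sequences, so a further improvement needs a different construction.

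Section 2 sets up walks on colored lines. Section 3 contains the construction and the proof of Theorem~\ref{main}, and Section 4 treats two variants and the sharpness of the exponent.

\section{Preliminaries}

We begin by translating the problem into one about words.

\subsection{Words and substitutions}
All words are in the alphabet $\{a,b\}$. We write $|w|$ for the length of $w$, and $|w|_a$ and $|w|_b$ for the number of times each letter occurs. A substitution is applied to a word one letter at a time.

To a word $w = w_1 \cdots w_T$ we associate the binary sequence $s(w) = s_0 s_1 \cdots s_T$ given by
\[
s_0 = 0, \qquad s_t = \begin{cases} s_{t-1} & \text{if } w_t = a, \\ 1-s_{t-1} & \text{if } w_t = b. \end{cases}
\]

\subsection{Walks on colored lines}
A \emph{colored line} is a row of cells indexed by $\ZZ$, each colored $a$ or $b$. A \emph{state} is a pair $(z,h)$ consisting of a cell $z \in \ZZ$ and a \emph{heading} $h = \pm 1$. A letter $x$ acts on states by
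\[
(z,h) \cdot x = \begin{cases} (z+h,h) & \text{if cell $z$ has color $x$}, \\ (z,-h) & \text{otherwise}. \end{cases}
\]
Words act one letter at a time, from left to right.

A finite word $c$ can also be read as a coloring of $|c|$ consecutive cells. We say that $w$ \emph{escapes} $c$ if, from every state on one of these cells, some prefix of $w$ leads to a state outside them. This does not depend on how the other cells are colored. Every word escapes the empty word.

\begin{example}
Let $c = aaba$ color the cells $1,2,3,4$. Starting from $(1,+1)$, the word $aabba$ produces the walk
\[
(1,+1) \xrightarrow{a} (2,+1) \xrightarrow{a} (3,+1) \xrightarrow{b} (4,+1) \xrightarrow{b} (4,-1) \xrightarrow{a} (3,-1).
\]
Hence $aabba$ does not escape $c$.
\end{example}

The next proposition is the encoding mentioned in the introduction (compare \cite{Is,Ko}).

\begin{proposition} \label{reduction}
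If $w$ escapes every word of length $2n-1$, then $s(w)$ is a universal traversal sequence for $n$-cycles.
\end{proposition}
\begin{proof}
Unroll a labeled $n$-cycle into a doubly infinite labeled path, and regard the edges of this path as cells. Color an edge $a$ if its two labels differ and $b$ if they agree. After each symbol of $s(w)$, record the edge just traversed and the direction of traversal. This pair is a state.

Suppose that $s_{t-1}$ takes the walker along an edge $e$. The label of $e$ at the vertex of arrival is $1-s_{t-1}$ if $e$ has color $a$, and $s_{t-1}$ if $e$ has color $b$. The walker continues to the next edge exactly when $s_t$ differs from this label, that is, exactly when $w_t$ is the color of $e$. Otherwise it traverses $e$ in the opposite direction. The recorded states therefore follow the action of $w$.

Number the cells so that $s_0$ traverses cell $0$. Since $w$ escapes the coloring of the cells $-(n-1), \dots, n-1$, the walker traverses more than $n$ consecutive edges of the path. It thus visits every vertex of the cycle.
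\end{proof}

\subsection{Run coordinates}
Consider a colored line of the form
\[
\cdots b\, a^{\ell_{-1}}\, b\, a^{\ell_0}\, b\, a^{\ell_1}\, b \cdots, \qquad \ell_i \geq 0.
\]
We call the block $a^{\ell_i}$, even if it is empty, \emph{run $i$}, and we call the cells colored $b$ \emph{separators}.

For $i \in \ZZ$, $h = \pm 1$, and $p \geq 0$, define the state $[i,h,p]$ as follows: start with heading $h$ on the separator that immediately precedes run $i$ in direction $h$, and apply $ba^p$. If $p < \ell_i$, this state lies on the $(p+1)$st cell of the run, counted in direction $h$, and has heading $h$. If $p \geq \ell_i$, it lies on the separator at the far end of the run and has heading $(-1)^{p-\ell_i}h$. In particular, a state on a separator is named by many triples.

\begin{proposition} \label{coordinates}
We have $[i,h,p] \cdot a = [i,h,p+1]$ and
\begin{equation} \label{rule}
[i,h,p] \cdot b = \begin{cases}
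[i,-h,\ell_i-1-p] & \text{if } p < \ell_i, \\
[i,-h,0] & \text{if } p \geq \ell_i \text{ and } p-\ell_i \text{ is odd}, \\
[i+h,h,0] & \text{if } p \geq \ell_i \text{ and } p-\ell_i \text{ is even}.
\end{cases}
\end{equation}
\end{proposition}
\begin{proof}
The formula for $a$ holds by definition. If $p < \ell_i$, then $b$ reverses the heading, and the current cell is the $(\ell_i-p)$th cell of the run counted in direction $-h$. If $p \geq \ell_i$, then $b$ moves the walker off the separator in the direction of its heading. This is toward run $i$ when $p-\ell_i$ is odd and toward run $i+h$ when $p-\ell_i$ is even.
\end{proof}

We will follow walks by updating triples according to these formulas. The same coordinates, with the roles of $a$ and $b$ interchanged, apply to a line divided into runs of $b$'s by separators colored $a$.

\section{The construction}

Throughout this section, $j \in \{2,3\}$ and $\theta_j$ is the substitution \eqref{theta}. We first define a contraction $C_j$ such that $\theta_j$ turns a word escaping $C_j(c)$ into one escaping $c$, up to a prefix and a suffix. We then bound the number of contractions needed to reduce $c$ to at most one cell.

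For $\ell \geq 0$, let $f_j(\ell)$ be the least integer $m \geq 0$ such that
\begin{equation} \label{fdef}
3m+j \geq \ell \qquad \text{and} \qquad 3m+j \equiv \ell \pmod 2.
\end{equation}
Note that $f_j(3m+j) = m$. The first few values are as follows.
\[
\begin{array}{c|cccccccccc}
\ell & 0&1&2&3&4&5&6&7&8&9 \\ \hline
f_2(\ell) & 0&1&0&1&2&1&2&3&2&3 \\
f_3(\ell) & 1&0&1&0&1&2&1&2&3&2
\end{array}
\]

\begin{definition}
Let $c = a^{\ell_0}\, b\, a^{\ell_1}\, b \cdots b\, a^{\ell_k}$ with $k \geq 1$. The \emph{contraction} of $c$ is
\[
C_j(c) = b^{m_0}\, a\, b^{m_1}\, a \cdots a\, b^{m_k}, \qquad
m_i = \begin{cases} f_j(\ell_i) & \text{if } 0 < i < k, \\ \lfloor \ell_i/3 \rfloor & \text{if } i \in \{0,k\}. \end{cases}
\]
If $c$ contains no $b$, then $C_j(c)$ is the empty word.
\end{definition}

\begin{example} \label{contractionexample}
The word $c = ab^2a^2ba^5baba^4$ has run lengths $(1,0,2,5,1,4)$. For $j = 3$ these become $(0,1,1,2,0,1)$, so $C_3(c) = ababab^2a^2b$.
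\end{example}

We first carry out the simulation on infinite lines. Let $L$ be a line with runs $a^{\ell_i}$ and separators $b$, and let $L'$ be the line with runs $b^{m_i}$ and separators $a$, where $m_i = f_j(\ell_i)$. We say that a triple $[i,h,p]$ for $L$ \emph{matches} the triple $[i,h,q]$ for $L'$ if at least one of the following holds:
\begin{align}
p &= 3q, \label{match1} \\
p+j &= \ell_i - 1 - 3(m_i-1-q). \label{match2}
\end{align}

\begin{lemma} \label{simulation}
Suppose that a triple for $L$ matches a triple for $L'$, and let $x$ be a letter. After $\theta_j(x)$ is applied to the first and $x$ to the second, the resulting triples again match.
\end{lemma}
\begin{proof}
Let the triples be $[i,h,p]$ and $[i,h,q]$, and write $\ell = \ell_i$ and $m = m_i$. If $x = b$, then $q$ increases by $1$ and $p$ increases by $3$. This preserves each of \eqref{match1} and \eqref{match2}.

Now let $x = a$. On $L$ we apply rule \eqref{rule} at position $p+j$ of a run of length $\ell$. On $L'$ we apply the same rule at position $q$ of a run of length $m$.

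Suppose first that \eqref{match1} holds. By \eqref{fdef},
\begin{equation} \label{parity}
p+j-\ell \equiv q-m \pmod 2.
\end{equation}
There are three possibilities.
\begin{itemize}
\item If $q \geq m$, then $p+j \geq 3m+j \geq \ell$. By \eqref{parity}, either both triples become $[i,-h,0]$ or both become $[i+h,h,0]$. These satisfy \eqref{match1}.
\item If $q < m$ and $p+j < \ell$, then the triples become $[i,-h,\ell-1-3q-j]$ and $[i,-h,m-1-q]$. These satisfy \eqref{match2}.
\item If $q < m$ and $p+j \geq \ell$, then $q = m-1$, since otherwise $m-2$ would be a nonnegative solution of \eqref{fdef}. Hence $p+j-\ell$ is odd by \eqref{parity}, and the triple for $L$ becomes $[i,-h,0]$. The triple for $L'$ becomes $[i,-h,m-1-q] = [i,-h,0]$, so \eqref{match1} holds.
\end{itemize}

Suppose instead that \eqref{match2} holds. If $q < m$, then $p+j < \ell$. The triples become $[i,-h,3(m-1-q)]$ and $[i,-h,m-1-q]$, which satisfy \eqref{match1}. If $q \geq m$, then $p+j-\ell = 3(q-m)+2$ is positive and has the same parity as $q-m$. So either both triples become $[i,-h,0]$ or both become $[i+h,h,0]$, and again \eqref{match1} holds.
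\end{proof}

An arbitrary starting state need not have a match. A prefix of $a$'s corrects this.

\begin{proposition} \label{lifting}
If $w$ escapes $C_j(c)$ and $K \geq |c|$, then $a^K\, \theta_j(w)\, a^3$ escapes $c$.
\end{proposition}
\begin{proof}
Start from any state in $c$. While reading $a^K$, the walker either leaves $c$ or reaches a cell of $c$ colored $b$ and stays there. We may assume the latter. Then $c = a^{\ell_0} b \cdots b a^{\ell_k}$ and $C_j(c) = b^{m_0} a \cdots a b^{m_k}$ for some $k \geq 1$.

For $i \in \{0,k\}$ we have $\ell_i \leq 3m_i+2 \leq 3m_i+j$. We can therefore extend $c$ to a line $L$ in which these two runs have length exactly $3m_i+j$, and in which every run with index outside $\{0,\dots,k\}$ has length $j$. The corresponding line $L'$ contains $C_j(c)$, which consists of the runs $0,\dots,k$ and the separators between them.

After $a^K$, the walker is on the separator between runs $i$ and $i+1$ for some $0 \leq i < k$. Its state equals $[i,+1,3q]$ for every sufficiently large $q$ of the appropriate parity. Choose such a $q \geq m_i$, and start a second walker on $L'$ at $[i,+1,q]$. This state lies in $C_j(c)$, and the two triples match. By Lemma~\ref{simulation}, they still match after the second walker has read any prefix $u$ of $w$ and the first has read $\theta_j(u)$.

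Let $u$ be the shortest prefix of $w$ that takes the second walker out of $C_j(c)$. By symmetry, suppose that it leaves on the right, so that it is on the separator following run $k$. Under \eqref{rule}, the run index can become $k+1$ only by a step off this separator. The triple of the second walker is therefore $[k,+1,q']$ with $q' \geq m_k$.

The first walker is then at a matching triple $[k,+1,p']$. Since run $k$ of $L$ has length $3m_k+j$, conditions \eqref{match1} and \eqref{match2} give $p' \in \{3q', 3q'+2\}$. Thus $p'+j \geq 3m_k+j$. The next $j$ letters read by the first walker are all $a$, because each of $\theta_j(a)$, $\theta_j(b)$, and $a^3$ begins with $a^j$. After these letters it is on the separator following run $k$, which lies outside $c$.
\end{proof}

A contraction need not shorten a word. For instance, $C_3$ nearly doubles the length of $b^k$. We therefore measure words differently at each of the three stages.

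\begin{definition}
For $0 \leq r \leq 3$, the \emph{weight} $\wt_r(c)$ is the sum, over all pairs of adjacent letters of $c$, of the following values.
\[
\begin{array}{c|ccc}
 & aa & bb & ab \text{ or } ba \\ \hline
\wt_0 & 2 & 4 & 1 \\
\wt_1 & 2 & 6 & 2 \\
\wt_2 & 4 & 6 & 3 \\
\wt_3 & 6 & 12 & 3
\end{array}
\]
\end{definition}

Observe that $\wt_3 = 3\wt_0$, and that $|c| \leq \wt_r(c)+1$ for every $r$. For the word in Example~\ref{contractionexample}, we have $\wt_0(c) = 28$ and $\wt_1(C_3(c)) = 22$.

\begin{lemma} \label{weights}
For every word $c$,
\[
\wt_1(C_3(c)) \leq \wt_0(c), \qquad \wt_2(C_3(c)) \leq \wt_1(c), \qquad \wt_3(C_2(c)) \leq \wt_2(c).
\]
\end{lemma}
\begin{proof}
Fix one of the three inequalities, and let $C_j$ be the contraction appearing in it. Let $(\alpha,\beta,\delta)$ be the row of the table used for $c$, and let $(\alpha',\beta',\delta')$ be the next row. In all three cases,
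\begin{equation} \label{rows}
\beta' = 3\alpha \qquad \text{and} \qquad 2\delta' = 2\delta + (j-2)\alpha.
\end{equation}
Moreover, $\alpha' = 2\delta$ and $2\delta' = \beta$ when $j = 3$, while $\alpha' = \beta \leq 2\delta+\alpha$ when $j = 2$.

There is nothing to prove if $c$ contains no $b$. Otherwise, each adjacent pair in $c$ belongs to exactly one run taken together with its neighboring separators, and the same is true in $C_j(c)$. It is enough to compare the contribution of a run $a^\ell$ of $c$ with that of the corresponding run $b^m$ of $C_j(c)$.

Consider the first or last run. If $m = 0$, it contributes nothing to $C_j(c)$. If $m \geq 1$, then $\ell \geq 3m$, and \eqref{rows} gives
\[
\delta' + (m-1)\beta' \leq \delta + \alpha + 3(m-1)\alpha \leq \delta + (\ell-1)\alpha,
\]
as required.

For an interior run, we have $m = f_j(\ell)$, and the contributions to $c$ and $C_j(c)$ are respectively
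\[
\begin{cases} \beta & \text{if } \ell = 0, \\ 2\delta+(\ell-1)\alpha & \text{if } \ell \geq 1, \end{cases}
\qquad \text{and} \qquad
\begin{cases} \alpha' & \text{if } m = 0, \\ 2\delta'+(m-1)\beta' & \text{if } m \geq 1. \end{cases}
\]
If $m = 0$ and $j = 3$, then $\ell \in \{1,3\}$, so the first is at least $2\delta = \alpha'$. If $m = 0$ and $j = 2$, then $\ell \in \{0,2\}$, so the first is at least $\min\{\beta, 2\delta+\alpha\} = \alpha'$. If $\ell = 0$ and $j = 3$, then $m = 1$ and the two are equal.

In the remaining cases, $m \geq 1$ and $\ell \geq 1$. We claim that $\ell \geq 3m+j-4$. For $m \geq 2$, minimality in \eqref{fdef} gives $3(m-2)+j < \ell$, and the two sides have the same parity. For $m = 1$, the positive integer $\ell$ has the parity of $j-1 \in \{1,2\}$, so $\ell \geq j-1$. This proves the claim, and by \eqref{rows} we conclude that
\[
2\delta+(\ell-1)\alpha \geq 2\delta + (j-2)\alpha + 3(m-1)\alpha = 2\delta' + (m-1)\beta'. \qedhere
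\]
\end{proof}

We can now write down the words used in Theorem~\ref{main}.

\begin{definition}
Let $\varphi = \theta_3 \circ \theta_3 \circ \theta_2$, and put
\[
y = \theta_3(a) = aaab, \qquad z = \theta_3(y) = (aaab)^3aaa.
\]
Define $X_0 = ab$ and, for $N \geq 1$,
\[
X_N = P_N\, \varphi(X_{N-1})\, S, \qquad \text{where } P_N = a^{3^N} y^{3^N} z^{3^N} \text{ and } S = z^3y^3a^3.
\]
\end{definition}

\begin{proposition} \label{escape}
The word $X_N$ escapes every word $c$ with $\wt_0(c) < 3^N$.
\end{proposition}
\begin{proof}
We use induction on $N$. If $N = 0$, then $|c| \leq 1$. A walker leaves a single cell as soon as it reads the color of that cell, so $ab$ escapes $c$.

Let $N \geq 1$ and $K = 3^N$, and put $c_1 = C_3(c)$, $c_2 = C_3(c_1)$, and $c_3 = C_2(c_2)$. By Lemma~\ref{weights},
\[
3\wt_0(c_3) = \wt_3(c_3) \leq \wt_2(c_2) \leq \wt_1(c_1) \leq \wt_0(c) < K.
\]
Hence $X_{N-1}$ escapes $c_3$, and each of $c$, $c_1$, and $c_2$ has length at most $K$. Three applications of Proposition~\ref{lifting} show that $c$ is escaped by
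\[
a^K\, \theta_3\Bigl(a^K\, \theta_3\bigl(a^K\, \theta_2(X_{N-1})\, a^3\bigr)\, a^3\Bigr)\, a^3 = X_N. \qedhere
\]
\end{proof}

\begin{proposition} \label{length}
Let $\lambda = 21+6\sqrt{13}$. Then $|X_N| = \Theta(\lambda^N)$.
\end{proposition}
\begin{proof}
We have $\varphi(a) = z^2y^3$ and $\varphi(b) = z^3$. Thus $\varphi(a)$ has $33$ letters $a$ and $9$ letters $b$, while $\varphi(b)$ has $36$ letters $a$ and $9$ letters $b$. The number $\lambda$ satisfies $\lambda^2 = 42\lambda+27$, so $\kappa = (\lambda-33)/9 > 0$ satisfies
\[
33+9\kappa = \lambda \qquad \text{and} \qquad 36+9\kappa = \lambda\kappa.
\]
Set $\|w\| = |w|_a + \kappa|w|_b$. This is within a constant factor of $|w|$, and $\|\varphi(w)\| = \lambda\|w\|$. Since $|P_N| = 20 \cdot 3^N$ and $|S| = 60$, we obtain
\[
\lambda\|X_{N-1}\| \leq \|X_N\| \leq \lambda\|X_{N-1}\| + O(3^N).
\]
The result follows because $\lambda > 3$.
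\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $N$ be the least integer with $3^N \geq 8n$. Every word $c$ of length $2n-1$ has $\wt_0(c) \leq 4(2n-2) < 3^N$. By Propositions~\ref{escape} and~\ref{reduction}, $s(X_N)$ is a universal traversal sequence for $n$-cycles. By Proposition~\ref{length}, its length is $O(\lambda^N) = O(n^\gamma)$.

To generate it, expand the recursion as
\begin{equation} \label{expansion}
X_N = P_N\, \varphi(P_{N-1}) \cdots \varphi^{N-1}(P_1)\; \varphi^N(ab)\; \varphi^{N-1}(S) \cdots \varphi(S)\, S.
\end{equation}
The letters of each $P_i$ can be listed using a counter with $O(N)$ bits. For a letter $x$ and $i \leq N$, the letters of $\varphi^i(x)$ can be listed by a depth-first traversal of the substitution tree. This tree has depth $i$, and each node has at most $45$ children, so the traversal uses $O(N)$ bits. One further bit converts $X_N$ into $s(X_N)$ as it is produced. The total space is $O(N) = O(\log n)$.
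\end{proof}

\section{Variants and sharpness}

We next give two consequences of the construction, and then show that its analysis loses nothing in the exponent.

\subsection{Cycles of unknown length}
The walker does not need to be given $n$.

\begin{corollary}
The infinite sequence $s(X_1)\,s(X_2)\,s(X_3)\cdots$ visits every vertex of every labeled $n$-cycle within $O(n^\gamma)$ steps, from any starting vertex.
\end{corollary}
\begin{proof}
Let $N$ be least with $3^N \geq 8n$. The block $s(X_N)$ visits every vertex, wherever the earlier blocks have left the walker. The first $N$ blocks have total length $O(\lambda^N) = O(n^\gamma)$.
\end{proof}

\subsection{Reflecting sequences}
Consider a path with vertices $0,1,\dots,n$ whose interior vertices label their two edges $0$ and $1$. At an endpoint, either symbol moves the walker to the unique neighbor. Following Tompa~\cite{To}, a sequence is \emph{$t$-reflecting} for paths of length $n$ if, for every labeling, the walk starting at $0$ travels from one endpoint to the other at least $t$ times.

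\begin{corollary}
For $n \geq 2$ and $t \geq 1$, a $t$-reflecting sequence for paths of length $n$ with $O(tn^\gamma)$ symbols can be constructed in space $O(\log n + \log t)$.
\end{corollary}
\begin{proof}
Glue two copies of the labeled path along their corresponding endpoints, and label the edges at these two vertices arbitrarily. The walk on the resulting $2n$-cycle projects to the walk on the path. Hence a universal traversal sequence for $2n$-cycles visits both endpoints of the path from any starting vertex. Repeating such a sequence $t$ times gives a $t$-reflecting sequence.
\end{proof}

\subsection{Sharpness of the exponent}
Call a labeled cycle \emph{oriented} if every vertex gives the label $0$ to its clockwise edge.

\begin{proposition} \label{sharp}
On an oriented cycle of any length, $s(X_N)$ visits only $O(N3^N)$ vertices. Consequently, no choice of $N = N(n)$ makes the sequences $s(X_N)$ universal for $n$-cycles with length $O(n^{\gamma'})$ for a constant $\gamma' < \gamma$.
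\end{proposition}
\begin{proof}
An oriented cycle gives the line on which every cell has color $a$. On this line, a word $w$ moves a state with heading $h$ by $h \cdot d(w)$ cells, for an integer $d(w)$ depending only on $w$. Call $w$ even or odd according to the parity of $|w|_b$. Then $d(uv) = d(u)+d(v)$ if $u$ is even, and $d(uv) = d(u)-d(v)$ if $u$ is odd.

Suppose that a substitution $\psi$ sends $(a,b)$ to $(u,v)$. Then $\psi \circ \theta_j$ sends $(a,b)$ to $(u^jv, u^3)$. Write $(p,q) = (d(u),d(v))$, and apply this rule for $j = 3,3,2$ in turn. If $u$ is even and $v$ is odd, the displacements change as
\[
(p,q) \mapsto (3p+q,\, 3p) \mapsto (q,\, 3p+q) \mapsto (3p+q,\, q),
\]
and both final words are odd. If $u$ and $v$ are both odd, they change as
\[
(p,q) \mapsto (p-q,\, p) \mapsto (4p-3q,\, 3p-3q) \mapsto (3p-3q,\, 4p-3q),
\]
and the final words are even and odd, respectively. So when $u$ is even and $v$ is odd, composing with $\varphi^2$ preserves these parities and sends $(p,q)$ to $(9p,\, 12p+q)$. Starting from $(d(a),d(b)) = (1,0)$, we find that $|d(\varphi^i(x))| = O(3^i)$ for each letter $x$.

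Let $R_i$ be the maximum of $|d(u)|$ over all prefixes $u$ of $\varphi^i(a)$ and $\varphi^i(b)$. Each of $\varphi^{i+1}(a)$ and $\varphi^{i+1}(b)$ is a concatenation of at most $45$ words of the form $\varphi^i(x)$. Hence $R_{i+1} \leq R_i + O(3^i)$, and so $R_i = O(3^i)$. By \eqref{expansion}, the displacement of any prefix of $X_N$ has absolute value at most
\[
2R_N + \sum_{i=0}^{N-1} \bigl(|P_{N-i}| + |S|\bigr) R_i = O(N3^N).
\]
This proves the first statement. The second follows because $|X_N| = \Theta(3^{\gamma N})$.
\end{proof}

\section{Conclusion}

Theorem~\ref{main} closes more than half of the gap between the explicit exponent $4.03$ and the probabilistic exponent $3$. It does not decide whether sequences of length $n^{3+o(1)}$ can be constructed explicitly, or whether sequences of length $o(n^3)$ exist.

The remaining loss has a definite source. The substitution $\theta_2$ multiplies length by exactly $3$, and three such steps for each factor of $3$ in weight would give cubic length. However, $C_2$ leaves the interior of an alternating word $abab\cdots$ alternating and of the same length. We use $C_3$ to turn alternating stretches into runs, and its extra letter raises the cost of a round from $27$ to $21+6\sqrt{13}$. A natural next step is to look for a cheaper way to contract alternating stretches, perhaps with a larger alphabet or with weights that depend on longer factors.

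\end{document}
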